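# Streaming Property Testing of Visibly Pushdown Languages: Tight Space Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Visibly pushdown languages (VPLs) are the regular properties of nested data, such as XML documents and traces of recursive programs. Recognizing them in a stream can require linear memory. Polylogarithmic memory suffices, however, to tell members from words that are $\varepsilon$-far from the language in edit distance [François, Magniez, de Rougemont, Serre; ESA'16]. For a fixed language and inputs of length $n$, the best bounds known for this task are $O(\varepsilon^{-3}\log^5 n\log\log n)$ and $\Omega(\log n+\varepsilon^{-1})$ bits [Bathie & Starikovskaya; ICALP'21].

We improve both bounds so that they meet at
$$\Theta\big(\min\{n,\ \log n+\varepsilon^{-1}\log\varepsilon^{-1}\}\big).$$

- Every VPL has a one-pass tester with one-sided error that uses this many bits. For constant $\varepsilon$, this is the order of a single depth counter.
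- One fixed VPL needs this many bits for all large $n$ and all small $\varepsilon$, even with two-sided error.

The tester builds on the decomposition into balanced mono-intervals and bi-intervals that Hu, Kociumaka, Nogler, and Saha introduced for approximating tree edit distance. We use it to show that a far word contains many small certificates of non-membership. One of them is then caught by a stack that forgets almost all of its contents.

## 1 Introduction

A *visibly pushdown automaton* is a pushdown automaton in which the current letter alone decides whether to push, pop, or leave the stack unchanged. The model goes back to Mehlhorn's input-driven automata [Meh80] and was developed by Alur and Madhusudan [AM09]. When trees are written as sequences of opening and closing tags, these automata capture the regular tree languages. Validating an XML document against a schema is thus a membership problem for a *visibly pushdown language* (VPL).

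This problem is hard in both standard models of sublinear computation. In a stream, well-parenthesized words with two kinds of parentheses need $\Omega(\sqrt n)$ bits [MMN14], and some VPLs need $\Omega(n)$ bits [KM13]. In property testing, regular languages take a constant number of queries [AKNS01], but the same parenthesis language needs $\Omega(n^{2/5})$ queries under Hamming distance [JPR26, Str26].

François, Magniez, de Rougemont, and Serre [FMRS16] showed that combining the two models removes the difficulty. A *streaming tester* [FKSV02] reads its input once. It must accept the words of the language and reject those that need more than $\varepsilon n$ edits to enter it. The tester of [FMRS16] handles any fixed VPL with $O(\varepsilon^{-4}\log^6 n)$ bits, and Bathie and Starikovskaya [BS21] reduced this to $O(\varepsilon^{-3}\log^5 n\log\log n)$.

> **Question 1:** *How much memory does it take to test a VPL in a stream? Are $O(\log n)$ bits enough for constant $\varepsilon$?*

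Bathie and Starikovskaya also proved a lower bound of $\Omega(\log n+\varepsilon^{-1})$ bits. For *non-adaptive queries* to a regular language, they obtained the stronger bound $\Omega(\varepsilon^{-1}\log\varepsilon^{-1})$. This does not transfer to streaming algorithms, which see every letter and may store any function of what they have seen. Adaptive queries alone can already remove the logarithm for a language that is hard non-adaptively [BFM25].

> **Question 2:** *Is $\log n+\varepsilon^{-1}$ the right answer, or does some VPL need more?*

We settle both questions.

**Our Results.** As in [BS21], the language is fixed, and hidden constants may depend on it. The length $n$ and the parameter $0<\varepsilon\le 1/2$ are given in advance. The upper bound holds for the *balanced* edit distance of [FMRS16], in which matching parentheses are inserted and deleted together. This distance is at least the ordinary edit distance, so the tester works for both.

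**Theorem 1.** *Every VPL has a one-pass streaming $\varepsilon$-tester with one-sided error, under the balanced edit distance, that uses $O(\min\{n,\log n+\varepsilon^{-1}\log\varepsilon^{-1}\})$ bits.*

The bound includes all stored random bits, and the time per letter is polynomial in $\varepsilon^{-1}\log n$. The hidden constant comes from Kruskal's tree theorem. Unlike [FMRS16], we give no explicit bound on it in terms of the automaton.

The tag sequences of a regular tree language form a VPL [AM09]. Moreover, the tree edit distance of two trees is at most the balanced edit distance of their tag sequences, because the unedited tags spell a common subforest. This yields the following consequence.

**Corollary 1.1.** *Fix a regular language of ordered trees. One pass over the tags of an $n$-node tree, with $O(\log n+\varepsilon^{-1}\log\varepsilon^{-1})$ bits, distinguishes members from trees at tree edit distance more than $\varepsilon n$ from the language.*

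Our second result shows that Theorem 1 is optimal over the whole range of parameters.

**Theorem 2.** *There are a VPL $L^\star$ and constants $\varepsilon_0,n_0>0$ with the following property. For all $\varepsilon\le\varepsilon_0$ and $n\ge n_0$, every one-pass streaming $\varepsilon$-tester for $L^\star$ uses $\Omega(\min\{n,\log n+\varepsilon^{-1}\log\varepsilon^{-1}\})$ bits. This holds even with two-sided error and under the ordinary edit distance.*

## 2 Overview

### 2.1 From Distance to Many Small Certificates

Our starting point is a decomposition of Hu, Kociumaka, Nogler, and Saha [HKNS26]. Cutting a parenthesis string into $b$ arbitrary blocks may separate almost every parenthesis from its twin. They observe that the blocks can nevertheless be regrouped into $O(b)$ *balanced* parts, each made of one or two intervals. They use these parts as states of a dynamic program for tree edit distance.

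We use them to repair words. An automaton distinguishes only finitely many *types* of such parts, which we call *pieces*. Disjoint pieces form a type-labeled forest, their *pattern*. If a word splits into $m$ pieces whose pattern also appears in some word of the language, then $O(m)$ insertions put it into the language. With two classical theorems, this shows that an $\varepsilon$-far word contains $\Omega(\varepsilon n)$ disjoint copies of one forbidden pattern. Each copy has $O(1)$ pieces and $O(1/\varepsilon)$ letters (Section 4).

### 2.2 A Stack That Forgets

The tester runs an automaton that searches for forbidden patterns, but it stores only a few stack entries. A forgotten parenthesis and its twin are treated as wildcards that no certificate may use.

Storing the top $O(1/\varepsilon)$ entries takes care of all nearby twins. As in [HKNS26], the remaining difficulty is the *spine* of a piece, meaning the pairs that link its two intervals, and the remedy is sampling. A spine occupies consecutive stack depths. We choose the stored depths by hashing, so that entries need no addresses and cost $O(1)$ bits each.

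The right sampling rate depends on the distance between the two intervals, which is unknown when the first one is read. Serving all $\log n$ distance scales at all times would multiply the space by $\log n$. We instead let windows of the stream share the memory. A window that is $2^d$ times shorter than its parent receives a $2^{-d/2}$ fraction of the parent's budget, and with probability $2^{-d/2}$ it receives a full budget. The first rule catches certificates that are concentrated in one window. The second catches certificates that are spread over many windows. Both rules can be followed within a constant multiple of the parent's budget (Section 5).

### 2.3 The Lower Bound

Alice pushes $m$ random bits. Bob pops them and checks inner products on $\Theta(\log m)$ consecutive blocks, whose location and common length are random. Alice's message helps only if it makes at least half of one block predictable. To achieve this at most locations and most lengths, she must reveal $\Omega(m)$ bits. Repeating the instance gives words at relative distance $\varepsilon=\Omega(\log m/m)$ from the language (Section 6).

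## 3 Preliminaries

Logarithms are binary, and intervals consist of integers. A word of length $n$ has positions $[0,n)$.

**Balanced Words.** The alphabet is finite and is split into *opening*, *closing*, and *neutral* letters. A word is *balanced* if its opening and closing letters are well nested, where any opening letter may match any closing letter. Matched positions $p<p'$ form a *pair* and are *twins* of each other. A neutral position is its own twin.

A set of positions is *closed* if it contains the twins of all its elements. For a pair $p<p'$, the intervals $[p,p']$ and $(p,p')$ are closed. Deleting a closed set, or overwriting it with neutral letters, keeps the word balanced and does not change the twins of other positions.

A pair $p<p'$ is *open at time* $x$ if $p\le x<p'$. Let $t_x$ be the number of pairs open at time $x$. The *depth* of the pair is $t_p$. The pairs open at time $x$ are nested and have depths $1,\dots,t_x$. Each of them therefore satisfies
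$$0\le t_x-t_p<(p'-p+1)/2.\tag{1}$$

**Automata.** A visibly pushdown automaton has finitely many states and stack symbols, and it may be nondeterministic. It pushes one symbol on an opening letter, pops one on a closing letter, and ignores the stack on a neutral letter. As in [FMRS16], it accepts in a final state with an empty stack, so a VPL consists of balanced words.

The *summary* $[v]$ of a balanced word $v$ is the set of state pairs $(q,q')$ such that some run on $v$ leads from $q$ to $q'$. The following is immediate from the definition.

**Fact 3.1.** *The summary of a balanced word determines whether it is accepted. The summaries $[v]$ and $[v']$ determine $[vv']$. For an opening letter $a$ and a closing letter $a'$, the triple $(a,[v],a')$ determines $[ava']$. Consequently, replacing a balanced factor by one with the same summary preserves the summary of the whole word.*

**Distances and Testers.** The edit distance $\mathsf{ed}$ counts insertions, deletions, and substitutions of letters. A *balanced edit* deletes a neutral letter (at cost 1) or a pair (at cost 2), or undoes such a deletion at the same cost. The resulting distance is $\mathsf{bed}$, and $\mathsf{ed}\le\mathsf{bed}$. An unbalanced word has infinite balanced distance from every VPL.

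A word of length $n$ is *$\varepsilon$-far* from $L$ if its distance from every word of $L$ exceeds $\varepsilon n$. An *$\varepsilon$-tester* accepts words of $L$ and rejects $\varepsilon$-far words, each with probability at least $2/3$. It has *one-sided error* if it always accepts words of $L$. A streaming tester may toss fresh coins, but it must store those that it wants to reuse.

**External Tools.** Deleting a node of an ordered forest puts its children, in order, in its place. We use Kruskal's theorem for ordered labeled trees in the following weak form.

**Theorem 3.2** ([Kru60]). *Every infinite set of finite ordered forests with labels from a finite set contains two distinct forests such that one is obtained from the other by deleting nodes.*

**Theorem 3.3** ([Alo98]; see also [Kai97]). *Consider a finite family of nonempty sets, each a union of at most $d$ intervals. If the family has no $\nu+1$ pairwise disjoint members, then some set of at most $2d^2\nu$ points meets every member.*

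**Theorem 3.4** ([AM09]). *A set of balanced words is a VPL if it is definable in monadic second-order logic with letter predicates, the order of positions, and the twin relation.*

We also use the standard pairwise independent hash functions $\{0,1\}^u\to\{0,1\}^u$ given by a random Toeplitz matrix and a random offset. They have $3u$-bit seeds and can be evaluated in $O(u)$ space.

## 4 A Decomposition of Balanced Words and Its Forbidden Patterns

Fix a VPL $L$ and an automaton for it. We assume $L\ne\varnothing$, since otherwise the tester always rejects.

Lemma 4.3 below is a variant of [HKNS26, Section 4], where $b$ blocks yield at most $3b$ parts. We require each two-interval part to begin and end with twins, which costs a larger constant. Forbidden patterns are a nested analog of the blocking sequences used for regular languages [AKNS01, BS21, BFM25]. Puppis, Riveros, and Staworko [PRS12] study a related question, on repairing one tree language into another with boundedly many edits.

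**Pieces.**

**Definition 4.1.** A *mono-piece* of a balanced word is a nonempty closed interval. Its *span* is the interval itself, and its *hole* is empty.

A *bi-piece* consists of two nonempty intervals $I_1$ and $I_2$, with $I_1$ before $I_2$, such that $I_1\cup I_2$ is closed and $\min I_1$ is the twin of $\max I_2$. Its *span* is $[\min I_1,\max I_2]$. Its *hole* is the possibly empty interval between $I_1$ and $I_2$. Its *spine* is the set of pairs that open in $I_1$ and close in $I_2$.

Spans are closed, and hence so are holes. The pairs of a spine are nested, and any pair nested between two of them also belongs to the spine. The depths of a spine thus form an interval.

**Fact 4.2.** *Two disjoint pieces either have disjoint spans or are* nested*, meaning that the span of one lies in the hole of the other. Nested bi-pieces have disjoint sets of spine depths.*

*Proof.* Suppose that the spans of $X$ and $Y$ meet and that $X$ starts first. Then the first position of $Y$ lies in the hole of $X$. So does the entire first interval of $Y$, because it avoids $X$. If $Y$ is a bi-piece, its last position lies in the hole because the hole is closed, and so does its second interval. Finally, every spine pair of $X$ encloses every pair of $Y$. ∎

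**Lemma 4.3.** *Let a balanced word be cut into consecutive blocks $B_1,\dots,B_b$. Its positions can be partitioned into at most $7b$ pieces so that each interval of each piece lies within one block.*

*Proof.* For $i<j$, let *class* $(i,j)$ consist of the pairs that open in $B_i$ and close in $B_j$. Pairs do not cross, so there are no two nonempty classes $(i,j)$ and $(i',j')$ with $i<i'<j<j'$. The nonempty classes are therefore the edges of an outerplanar graph on $b$ vertices, and there are fewer than $2b$ of them.

The pairs of a class are nested. If $p<p'$ is the outermost and $q<q'$ the innermost, then $[p,q]$ and $[q',p']$ form a bi-piece containing the class. This piece is closed and lies in $B_i\cup B_j$, so it meets no pair of another class. If the pieces of two classes intersected, an endpoint of an interval of one would lie in the other. That is impossible, as each endpoint belongs to a pair of its own class.

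Removing these fewer than $4b$ intervals splits the blocks into at most $5b$ maximal runs. It remains to check that each run is closed. A pair $p<p'$ that meets a run belongs to no class, so it lies within one block. The closed interval $[p,p']$ then meets no pair of any class, and thus contains no endpoint of a removed interval. It also contains a position that was not removed, so it avoids all removed intervals. Hence $p$ and $p'$ lie in the same run. ∎

**Corollary 4.4.** *If a closed set $U$ is a union of at most $h$ intervals, then its complement can be partitioned into at most $7(2h+1)$ pieces.*

*Proof.* Cut before and after each interval, and apply Lemma 4.3. Each interval of a resulting piece lies inside or outside $U$. The two intervals of a bi-piece contain twins, so they lie on the same side. Keep the pieces outside $U$. ∎

**Types and Patterns.** The *type* of a mono-piece is the summary of its content. The type of a bi-piece with contents $v_1,v_2$ is the map $[v]\mapsto[v_1vv_2]$ on summaries, which is well defined by Fact 3.1. There are finitely many types. Fix a constant $\kappa$ such that each type is realized by a piece with at most $\kappa$ letters.

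Replacing the content of a piece by that of another piece of the same type preserves the summary of its span, and hence membership in $L$. Pieces disjoint from it remain pieces, with the same contents and relative placement.

**Definition 4.5.** A *pattern* is a finite ordered forest labeled by types. A family of disjoint pieces defines a pattern: $X$ is an ancestor of $Y$ if $Y$ lies in the hole of $X$, and pieces with disjoint spans are ordered from left to right. The family is an *occurrence* of this pattern. A pattern is *forbidden* if it occurs in no word of $L$.

Removing a piece from a family deletes the corresponding node from its pattern. Let $\mathcal P$ be the set of forbidden patterns that are minimal under node deletion. Every occurrence of a forbidden pattern then contains an occurrence of a member of $\mathcal P$. The empty pattern is not forbidden, and $\mathcal P$ is finite by Theorem 3.2. Fix $s\ge1$ such that every member of $\mathcal P$ has at most $s$ nodes.

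**Lemma 4.6.** *If a balanced word $w$ is partitioned into $m$ pieces whose pattern is not forbidden, then $\mathsf{bed}(w,L)\le7\kappa(4m+1)$.*

*Proof.* Let $\mathcal X$ be an occurrence of the same pattern in some $w'\in L$. By Corollary 4.4, the rest of $w'$ splits into a family $\mathcal Y$ of at most $7(4m+1)$ pieces. Replace each piece of $\mathcal X$ by the corresponding piece of $w$. Replace each piece of $\mathcal Y$ by a piece of the same type with at most $\kappa$ letters. The resulting word belongs to $L$.

Now delete the letters that replaced $\mathcal Y$. They form a closed set of size at most $7\kappa(4m+1)$. What remains is $w$, because the pattern determines the order in which the intervals of the pieces appear. ∎

**Many Disjoint Occurrences.** Two occurrences are *disjoint* if they share no position. Holes do not count as part of an occurrence.

**Lemma 4.7.** *There is a constant $c\ge 1$ with the following property. Let $w$ be a balanced word of length $n$ with $\mathsf{bed}(w,L)>\varepsilon n\ge c$. Then some $P\in\mathcal P$ has at least $\varepsilon n/c$ disjoint occurrences in $w$, each with at most $c/\varepsilon$ positions.*

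*Proof.* Let $\nu$ be the maximum number of disjoint occurrences of members of $\mathcal P$ in $w$. Each occurrence is a union of at most $2s$ intervals. By Theorem 3.3, at most $8s^2\nu$ positions meet all occurrences. Adding their twins gives a closed set $U$ with $|U|\le16s^2\nu$.

Corollary 4.4 splits the complement of $U$ into at most $7(2|U|+1)$ pieces. Their pattern is not forbidden, since otherwise an occurrence of a member of $\mathcal P$ would avoid $U$. Deleting $U$ preserves this pattern. Lemma 4.6 therefore gives $\mathsf{bed}(w,L)\le c_0(\nu+1)$ for a constant $c_0\ge1$.

Set $c=4c_0\max\{1,|\mathcal P|\}$. Then $\nu\ge\varepsilon n/(2c_0)$. Among $\nu$ disjoint occurrences, at most $\varepsilon n/(4c_0)$ have more than $4c_0/\varepsilon$ positions. At least $\varepsilon n/(4c_0)$ remain, and at least a $1/|\mathcal P|$ fraction of them share one pattern. ∎

## 5 An Optimal Streaming Tester

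We now turn Lemma 4.7 into the algorithm of Theorem 1.

Simulating a determinized automaton decides membership with $O(n)$ bits. This gives the first term of the minimum, and it also covers the case $\varepsilon n<c$. From now on, let $\varepsilon n\ge c$. A counter detects unbalanced inputs, which we reject, so assume that the input $w$ is balanced. Put $\beta=\lceil c/\varepsilon\rceil$, and call a piece *small* if it has at most $\beta$ positions.

### 5.1 Running an Automaton on a Partial Stack

Let $\#$ be a new neutral letter. Let $R$ be the set of balanced words over the extended alphabet that contain an occurrence of a member of $\mathcal P$ with no $\#$ in its pieces.

**Fact 5.1.** *The language $R$ is a VPL.*

*Proof.* We apply Theorem 3.4. For each of the finitely many $P\in\mathcal P$, a formula quantifies over the at most $4s$ endpoints of an occurrence. Being a piece, avoiding $\#$, disjointness, and relative placement are first-order conditions. Having a given type is a Boolean combination of finitely many statements that a run on the piece leads from $q$ to $q'$. For a bi-piece, the run crosses the hole using a state pair from a given summary. Each such statement is expressed by set variables that assign transitions to positions. ∎

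A *schedule* specifies, for each time $x$, a set $D_x\subseteq[1,t_x]$ of depths, with $t_x\in D_x$ whenever $t_x>0$. A pair *survives* if its depth belongs to $D_x$ at every time $x$ at which it is open. Neutral positions always survive. Let $\tilde w$ be $w$ with both letters of every non-surviving pair replaced by $\#$.

The $\#$-free pieces of $\tilde w$ are exactly the pieces of $w$ whose positions all survive. Hence
$$\tilde w\in R\iff\text{some occurrence of a member of }\mathcal P\text{ in }w\text{ survives entirely.}\tag{2}$$

**Lemma 5.2.** *Suppose that $|D_x|\le\Delta$ for all $x$. Suppose also that $D_x$ can be listed in increasing order from $x$, $t_x$, and $O(\log n)$ stored bits, using $O(\log n)$ bits of workspace. Then one pass over $w$ with $O(\Delta+\log n)$ bits decides whether $\tilde w\in R$.*

*Proof.* In this proof, summaries refer to a fixed automaton for $R$. An open pair is *dropped* at the first time its depth is missing from the schedule. After time $x$, consider the prefix read so far, with the letters of dropped pairs replaced by $\#$. It has the form
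$$v_0\,a_1v_1\cdots a_rv_r,$$
where $a_1,\dots,a_r$ are the opening letters of the open pairs that have not been dropped, and each $v_i$ is balanced.

We store $x$, $t_x$, $[v_0]$, and an array with one cell per element of $D_x$, in increasing order. The cell for the depth of $a_i$ contains the entry $(a_i,[v_i])$, and the other cells are blank. A cell takes $O(1)$ bits. Its depth is not stored, since listing $D_x$ recovers it.

The next letter $a$ is processed as follows.

- If $a$ is neutral, append it to $v_r$.
- If $a$ is opening, create an entry for depth $t_x+1$, consisting of $a$ and the summary of the empty word.
- If $a$ is closing and the cell for depth $t_x$ is blank, append $\#$ to $v_r$.
- If $a$ is closing and that cell is not blank, remove its entry and append $a_rv_ra$ to $v_{r-1}$.

We then list $D_x$ and $D_{x+1}$ together and copy the entries to a new array. An entry $(a_i,[v_i])$ whose depth is not in $D_{x+1}$ is removed, and $\#v_i$ is appended to the preceding balanced factor. By Fact 3.1, all these operations can be carried out on summaries. At the end of the stream, $v_0=\tilde w$. ∎

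The tester rejects exactly when $\tilde w\in R$. By (2), it never rejects a word of $L$. What remains is to design a small schedule under which a forbidden occurrence is likely to survive.

### 5.2 Sampling Spines

The length of a spine is unknown, so we sample runs of depths of every dyadic length and spend the same space on each length. Testers for regular languages sample factors in a similar way [AKNS01, BS21].

**Definition 5.3.** A *sampler* has a *scale* $j\ge0$, a *budget* $M\ge1$ that is a power of two, and a *seed* for a pairwise independent hash function. Let $G=\max\{1,2^j/M\}$. For every power of two $b\le M$ and every integer $a\ge0$, the hash of $(b,a)$ *selects* a uniformly random element $y$ of the group
$$\{\,baG,\ b(aG+1),\ \dots,\ b(aG+G-1)\,\}.$$
The sampler then *marks* all depths in $(y-2b,y+2b)$. At time $x$, it *holds* the marked depths in $(t_x-2^j,t_x]$. It *covers* a bi-piece if it marks all depths of its spine.

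We will have $2^j\le n$ and $M=O(n)$, and only depths up to $n$ matter. Keys and seeds therefore have $O(\log n)$ bits.

**Lemma 5.4.** *A sampler with scale $j$ and budget $M$ has the following properties.*

*(a) At any time, it holds at most $28M\log(2M)$ depths.*

*(b) Consider $m$ pairwise nested bi-pieces, each with at most $M$ positions, and let $\xi=mM/2^j$. For a uniformly random seed, the sampler covers at least one of them with probability at least $\xi/(1+\xi)$.*

*Proof.* (a) Fix $b$. A selected element that marks a held depth lies in an interval of length $2^j+4b$. This interval meets at most $(2^j+4b)/(bG)+2\le M/b+6$ groups. Each selected element marks fewer than $4b$ depths, for a total of at most $4M+24b\le28M$. There are $\log(2M)$ values of $b$.

(b) For each piece, let $b$ be the power of two such that its spine has at least $b$ and fewer than $2b$ pairs. Then $b\le M$, and the spine depths include a multiple $y$ of $b$. If $y$ is selected for $b$, which has probability $1/G$, the piece is covered. This settles the case $G=1$.

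Otherwise, let $Z$ count the pieces for which this event occurs, so that $\mathbb E Z=\xi$. By Fact 4.2, different pieces have different values of $y$. Two of the events are thus mutually exclusive if they involve the same key $(b,a)$, and independent otherwise. It follows that $\mathbb E Z^2\le\xi+\xi^2$, and so $\Pr[Z>0]\ge(\mathbb EZ)^2/\mathbb EZ^2\ge\xi/(1+\xi)$. ∎

### 5.3 Sharing Memory Among Scales

Let $C=2^{s+8}$, and let $K$ be the least power of two with $K\ge2^{s+3}c/\varepsilon$. Before reading the input, draw pairwise independent hash functions $h_1,\dots,h_s$, independently of one another. Each maps a key $(j,z)$ to a *coin* in $[0,1)$, given by $\lceil\log n\rceil$ bits, together with a sampler seed. These functions take $O(\log n)$ bits and are the only randomness used.

**Definition 5.5.** A *monitor* has a *level* $\ell\in[0,s]$, an interval $I$ called its *lifetime*, a scale $i$, and a budget $M$. Monitors form a tree. The top monitor has level $s$, lifetime $[0,n)$, scale $\lfloor\log n\rfloor$, and budget $K$. Every other monitor also has a seed, and it runs the sampler with its own scale, budget, and seed.

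The *windows* of a monitor $(\ell,I,i,M)$ with $\ell\ge1$ are the keys $g=(j,z)$ such that $0\le j\le i$ and $z\in I$ is a multiple of $2^j$. We call $j$ the scale of $g$ and put
$$W_g=(z-2^{j+1},\,z+2^{j+1}),\qquad\lambda_g=2^{-\lfloor(i-j)/2\rfloor}.$$
The window $g$ is *lucky* if its coin in $h_\ell(g)$ is below $\lambda_g$. It is *blocked* if at least $C$ other lucky windows $g'$ of this monitor have scale at least $j$ and satisfy $W_{g'}\cap W_g\ne\varnothing$.

Each window $g$ gives rise to at most two children. Both have level $\ell-1$, lifetime $I\cap W_g$, scale $j$, and the seed in $h_\ell(g)$.

- The *ordinary child* has budget $\lambda_gC^2M$. It exists if this number is at least $1$.
- The *boosted child* has budget $C^2M$. It exists if $g$ is lucky and not blocked.

A monitor is *active* at the times in its lifetime. The set $D_x$ consists of the positive depths that lie in $(t_x-\beta,t_x]$ or are held by an active monitor.

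The tree of monitors is never stored. Its active part is recomputed from the hash functions whenever it is needed.

**Lemma 5.6.** *For every choice of $h_1,\dots,h_s$, this schedule satisfies the assumptions of Lemma 5.2 with $\Delta=O(\varepsilon^{-1}\log\varepsilon^{-1})$.*

*Proof.* Fix a time $x$ and an active monitor with budget $M$. At most four windows of each scale satisfy $x\in W_g$, and $\sum_{d\ge0}2^{-\lfloor d/2\rfloor}=4$. The active ordinary children therefore have total budget at most $16C^2M$. At most $C$ boosted children are active, since otherwise the window of one with the smallest scale would be blocked. All active children together thus have budget at most $2C^3M$.

The parent of an active monitor is active, and the tree has constant depth. The active monitors hence have total budget $O(K)$, and in particular there are $O(K)$ of them. Lemma 5.4(a) gives $|D_x|\le\beta+O(K\log K)$.

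A monitor is described by $O(\log n)$ bits. Its active children are found by testing the $O(\log n)$ windows with $x\in W_g$. Each such $W_g$ meets at most eight windows of each equal or larger scale, so testing whether it is blocked takes $O(\log n)$ hash evaluations. A depth-first search therefore enumerates the active monitors in $O(\log n)$ space.

For one monitor and one $b$, the least held depth above a given value is determined by the selections in $O(1)$ groups. Minimizing over all monitors and all $b$, and over the interval $(t_x-\beta,t_x]$, gives the next element of $D_x$. The time for the whole listing is polynomial in $K\log n$. ∎

### 5.4 A Forbidden Occurrence Survives

A monitor with lifetime $I$ and scale $j$ *protects* a bi-piece $X$ if three conditions hold: $\operatorname{span}X\subseteq I$, $|\operatorname{span}X|<2^{j+1}$, and its sampler covers $X$.

**Fact 5.7.** *Every small mono-piece and every small protected bi-piece survives entirely.*

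*Proof.* A pair outside the spine lies within an interval of at most $\beta$ positions. By (1), its depth stays in $(t_x-\beta,t_x]$ while it is open. While a spine pair is open, the protecting monitor is active. The depth of the pair is marked, and by (1) it lies in $(t_x-2^j,t_x]$. ∎

The next lemma is the core of the analysis. The occurrence that it finds may combine pieces from different given occurrences.

**Lemma 5.8.** *Fix a monitor $(\ell,I,i,M)$, an interval $J\subseteq I$ with $|J|<2^{i+1}$, and a pattern $P$ with $k$ nodes, where $1\le k\le\ell$. Suppose that $J$ contains $m$ disjoint occurrences of $P$ made of small pieces, and that*
$$mM\ge2^{k+3+i}.\tag{3}$$
*Then, with probability at least $1-65k/C$ over $h_1,\dots,h_\ell$, the interval $J$ contains an occurrence of $P$ made of small pieces in which every bi-piece is protected by a descendant of the monitor.*

*Proof.* We use induction on $k$.

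**Several trees.** Suppose that $P=P_1P_2$ for nonempty forests $P_1$ and $P_2$. For each occurrence, record the first position of its $P_2$-part, and let $z$ be a median of these positions. The part of $J$ before $z$ contains at least $m/2$ disjoint occurrences of $P_1$. The rest of $J$ contains at least $m/2$ disjoint occurrences of $P_2$.

Both patterns have at most $k-1$ nodes, so (3) holds for them with the same monitor. Any two occurrences found on the two sides combine into an occurrence of $P$. A union bound finishes this case.

**One tree.** Call the piece at the root of an occurrence its *head*. If the heads are mono-pieces, then $k=1$ and there is nothing to prove. Otherwise, let $P'$ be $P$ without its root.

For a head $X$, let $N(X)$ be the number of heads inside $\operatorname{span}X$, including $X$ itself. If $P'$ is nonempty, the hole of $X$ contains $N(X)$ disjoint occurrences of $P'$.

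**Claim 5.9.** *With probability at least $1-65/C$ over $h_\ell$, some head $X$ is protected by a child whose scale $j$ and budget $M'$ satisfy $N(X)\,M'\ge2^{s+3+j}$.*

*Proof of the claim.* Call a head $X$ *large* if it has more than $M$ positions, and *sparse* if $N(X)<|\operatorname{span}X|/M$. The remaining heads are *good*.

At most $|J|/M$ heads are large, because heads are disjoint. The outermost sparse heads have disjoint spans, and each sparse head is counted by $N(X)$ for one of them. Hence at most $|J|/M$ heads are sparse. We have $|J|/M<2\cdot2^i/M$, while (3) gives $m\ge16\cdot2^i/M$. So there are at least $12\cdot2^i/M$ good heads.

Assign a good head $X$ to the window $g=(j,z)$, where $2^j\le|\operatorname{span}X|<2^{j+1}$ and $z$ is the first multiple of $2^j$ in the span. This is a window of the monitor, and $\operatorname{span}X\subseteq I\cap W_g$. A child for $g$ therefore protects $X$ as soon as it covers $X$.

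Let $m_g$ be the number of heads assigned to $g$. Their spans share $z$, so they are pairwise nested. Call $g$ *heavy* if $m_g\lambda_gC^2M\ge C2^j$.

*Case 1: some window $g$ is heavy.* Put $M'=\lambda_gC^2M$, so that $m_gM'\ge C2^j$. All $m_g$ heads lie in the span of the outermost one, which has fewer than $2^{j+1}$ positions. This has two consequences.

- We have $m_g<2^j$. Hence $M'>C$, and the ordinary child exists.
- At most $2^{j+1}/M'\le m_g/4$ of these heads have more than $M'$ positions.

Each of the outermost $\lceil m_g/2\rceil$ heads has $N(X)\ge m_g/2$, and thus $N(X)M'\ge C2^{j-1}\ge2^{s+3+j}$. At least $m_g/4$ of them have at most $M'$ positions. Lemma 5.4(b) applies to these with $\xi\ge C/4$. The ordinary child covers one of them, except with probability at most $4/C$.

*Case 2: no window is heavy.* A good head of scale $j$ has $N(X)\ge2^j/M$, so $N(X)\cdot C^2M\ge2^{s+3+j}$. It is thus enough that some boosted child covers a head assigned to its window.

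Let $E_g$ be the event that $g=(j,z)$ is lucky and that the sampler with scale $j$, budget $C^2M$, and the seed in $h_\ell(g)$ covers a head assigned to $g$. Put $\xi_g=m_gC^2M/2^j$. As $g$ is not heavy, $\xi_g<C/\lambda_g$, and hence $1+\xi_g\le2C/\lambda_g$. The coin and the seed are independent, and $\lambda_g^2\ge2^{j-i}$. Lemma 5.4(b) now gives
$$\Pr[E_g]\ \ge\ \lambda_g\frac{\xi_g}{1+\xi_g}\ \ge\ \frac{\lambda_g^2\xi_g}{2C}\ \ge\ \frac{m_gCM}{2^{i+1}}.$$

Let $Z$ count the windows for which $E_g$ occurs, and let $\mu=\mathbb EZ$. Since $\sum_g m_g\ge12\cdot2^i/M$, we have $\mu\ge6C$. Each $E_g$ depends only on $h_\ell(g)$, so these events are pairwise independent. By Chebyshev's inequality, $\Pr[Z\le\mu/2]\le4/\mu\le1/C$.

It remains to account for blocking. Recall that $W_g$ meets at most eight windows $g'$ of each equal or larger scale. By pairwise independence, such a $g'\ne g$ is lucky with probability $\lambda_{g'}$ even conditioned on $E_g$. These probabilities sum to at most $32$, so Markov's inequality gives
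$$\Pr[E_g\text{ and }g\text{ is blocked}]\le\tfrac{32}{C}\Pr[E_g].$$
Let $Y$ count the blocked windows for which $E_g$ occurs. Then $\mathbb EY\le32\mu/C$, and so $\Pr[Y\ge\mu/2]\le64/C$.

With probability at least $1-65/C$, we thus have $Z>Y$. Then $E_g$ occurs for some unblocked window, whose boosted child exists and covers a head assigned to it. ◁

Fix any $h_\ell$ for which the claim succeeds, and fix a head $X$ and a child as in the claim. If $P'$ is empty, then $X$ is the required occurrence.

Otherwise, apply the induction hypothesis to this child, the hole of $X$, and the pattern $P'$. The hole lies in the child's lifetime and has fewer than $2^{j+1}$ positions, and the claim supplies (3). The functions $h_1,\dots,h_{\ell-1}$ are independent of $h_\ell$. Except with probability $65(k-1)/C$, we therefore obtain a suitable occurrence of $P'$ in the hole. Together with $X$, it forms the required occurrence of $P$. ∎

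*Proof of Theorem 1.* Run the algorithm of Lemma 5.2 with the schedule of Definition 5.5. By Lemma 5.6, it uses $O(\log n+\varepsilon^{-1}\log\varepsilon^{-1})$ bits in the worst case. By (2), it accepts every word of $L$.

Suppose that $w$ is $\varepsilon$-far. Lemma 4.7 gives $m\ge\varepsilon n/c$ disjoint occurrences of some $P\in\mathcal P$, all made of small pieces. Since $mK\ge2^{s+3}n$, Lemma 5.8 applies to the top monitor with $J=[0,n)$. By Fact 5.7, an occurrence of $P$ survives with probability at least $1-65s/2^{s+8}>2/3$. The tester then rejects, by (2). ∎

## 6 A Matching Lower Bound

We turn to Theorem 2. Using many block lengths at once is in the spirit of the non-adaptive query lower bound of [BS21]. The new difficulty is that the memory may contain any function of the input read so far.

**The Language.** There is one neutral letter $\diamond$. An opening letter is a pair of bits $(\sigma,x)$. A closing letter is a triple $(\sigma',y,e)$, where $\sigma'$ and $y$ are bits and $e\in\{\mathsf{skip},\mathsf{reset},0,1\}$.

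A word of $L^\star$ consists of any number of letters $\diamond$, then opening letters, and then equally many closing letters. It must also pass the following checks, made with a one-bit register that starts at $0$. On reading $(\sigma',y,e)$ with twin $(\sigma,x)$:

1. Check that $\sigma=\sigma'$.
2. If $e=\mathsf{reset}$, clear the register.
3. Add $xy$ to the register modulo 2.
4. If $e\in\{0,1\}$, check that the register equals $e$.

An automaton that pushes the opening letters can make these checks, so $L^\star$ is a VPL.

### 6.1 Inner Products at a Hidden Scale

Let $m$ be a sufficiently large power of two, and let $k$ be the power of two with $\frac16\log m<k\le\frac13\log m$. A *dyadic interval* is a subinterval of $[0,m)$ of the form $[a2^d,(a+1)2^d)$.

**Definition 6.1.** Alice receives a uniformly random $x\in\{0,1\}^m$. Independently of $x$, Bob receives:

- a uniformly random length $b\in\{2^k,2^{k+1},\dots,2^{2k-1}\}$;
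- a uniformly random dyadic interval $I$ of length $kb$, split into $k$ *blocks* of length $b$;
- a uniformly random $y\in\{0,1\}^m$.

For $r\in[1,k]$, let $\gamma_r(x,y)$ be the inner product of $x$ and $y$ on block $r$, modulo 2. Bob also receives $k$ *claims*. In a yes-instance, claim $r$ equals $\gamma_r(x,y)$ for every $r$. In a no-instance, it equals $1-\gamma_r(x,y)$ for every $r$.

**Lemma 6.2.** *Suppose that Alice sends one randomized $S$-bit message, and that Bob's acceptance probabilities on yes-instances and no-instances differ by at least $1/3$. Then $S\ge m/144$.*

*Proof.* Let $\pi$ be the message. Given $(x,\pi)$, call position $i$ *exposed* if, conditioned on $\pi$ and $x_0,\dots,x_{i-1}$, some value of the $i$-th bit has probability greater than $3/4$. Let $E$ be the number of exposed positions.

An exposed bit has conditional entropy below $5/6$. The chain rule gives $m-S\le H(x\mid\pi)\le m-\mathbb E[E]/6$, so $\mathbb E[E]\le6S$. Call a dyadic interval *dense* if at least half of its positions are exposed.

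**Claim 6.3.** *The probability that one of Bob's blocks is dense is at most $36S/m$.*

*Proof of the claim.* Fix $(x,\pi)$, which is independent of $(b,I)$. The maximal dense dyadic intervals are disjoint, so their total length is at most $2E$. A dense block lies in such a maximal interval $Z$ with $|Z|\ge b$. Since $I$ and $Z$ are dyadic and intersect, one contains the other.

For a fixed $Z$, the event $I\subseteq Z$ has probability at most $|Z|/m$. For a fixed $Z$ and a fixed length $b$, the probability that this length is chosen and $Z\subseteq I$ is at most $\frac1k\cdot\frac{kb}m=\frac bm$. The sum over the powers of two $b\le|Z|$ is at most $2|Z|/m$.

Summing over $Z$ bounds the probability by $6E/m$. Taking the expectation proves the claim. ◁

Next, fix $\pi$, $b$, and $I$. Let $\mu(x)=\Pr[x\mid\pi]$ if no block is dense for $(x,\pi)$, and let $\mu(x)=0$ otherwise. For every block and every $v\in\{0,1\}^b$,
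$$\mu(\{x:x\text{ equals }v\text{ on the block}\})\le(3/4)^{b/2}.\tag{4}$$
To see this, condition on the bits before the block. These bits and $v$ determine whether the block is dense. If it is not, at least $b/2$ factors in the chain rule for the conditional probability of $v$ are at most $3/4$.

We now use the standard argument that inner products extract randomness [CG88]. For a nonempty $T\subseteq[1,k]$, let
$$\varphi_T(y)=\sum_x\mu(x)(-1)^{\sum_{r\in T}\gamma_r(x,y)}.$$
Averaging $\varphi_T(y)^2$ over $y$ leaves the sum of $\mu(x)\mu(x')$ over all $x,x'$ that agree on the blocks in $T$. By (4) and the Cauchy–Schwarz inequality, $\mathbb E_y|\varphi_T(y)|\le(3/4)^{b/4}$.

For each $y$, expand Bob's acceptance probability, as a function of the $k$ claims, in the Fourier basis. Every coefficient has absolute value at most $1$, and the constant term cancels between yes-instances and no-instances. Inputs without a dense block therefore contribute at most
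$$2\sum_{T\ne\varnothing}\mathbb E_y|\varphi_T(y)|\le2^{k+1}(3/4)^{2^k/4}\le\tfrac1{12}$$
to the difference of the acceptance probabilities, as $m$ is large. Averaging over $\pi,b,I$ and adding Claim 6.3 yields $\frac13\le\frac{36S}m+\frac1{12}$. ∎

### 6.2 From Protocols to Streams

An edit can shift the matching between Alice's letters and Bob's letters, and thereby change many inner products at once. The $\sigma$-bits prevent such shifts from helping. Fix a de Bruijn sequence $\sigma\in\{0,1\}^m$, whose $m$ cyclic factors of length $\log m$ are all distinct. For large $m$, we have $b\ge2^k\ge\log m$.

Alice forms the word $\mathsf A=(\sigma_0,x_0)\cdots(\sigma_{m-1},x_{m-1})$. Bob forms the word $\mathsf B$ of letters $(\sigma_i,y_i,e_i)$ for $i=m-1,\dots,0$. In each block, the letter read first has $e_i=\mathsf{reset}$, and the letter read last has the block's claim as $e_i$. All other letters have $e_i=\mathsf{skip}$. For $n\ge2m$, put $\tau=\lfloor n/(2m)\rfloor$ and
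$$w=\diamond^{\,n-2m\tau}\,\mathsf A^\tau\,\mathsf B^\tau.$$

**Lemma 6.4.** *In a yes-instance, $w\in L^\star$. In a no-instance, $\mathsf{ed}(w,L^\star)\ge k\tau/2>n\log m/(48m)$.*

*Proof.* In $w$, the closing letters with index $i$ are twins of the opening letters with index $i$. This proves the first statement.

For the second, suppose that an alignment with fewer than $k\tau/2$ edits turns $w$ into some $w'\in L^\star$. Call a factor of either word *intact* if the alignment matches it, letter by letter and without edits, to a factor of the other word. Among disjoint factors of one word, each edit spoils at most one.

The word $w$ contains $k\tau$ disjoint copies of Bob's blocks, and more than half of them are intact. For each intact copy, take its image in $w'$ and the twins of the letters of that image. These twins form a factor of $w'$, and different copies give disjoint factors. At least one of these factors is intact as well.

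Consider such a factor, and let $[i,i+b)$ be the corresponding block. By check 1, the $\sigma$-bits of the factor are $\sigma_i\cdots\sigma_{i+b-1}$. Being intact, it equals a factor of $\mathsf A^\tau$. By the de Bruijn property, that factor starts at a position congruent to $i$ modulo $m$, so its $x$-bits are $x_i\cdots x_{i+b-1}$.

On this block of $w'$, the register therefore computes the true inner product. The claim differs from it, so check 4 fails, contradicting $w'\in L^\star$. The final inequality follows from $\tau\ge n/(4m)$ and $k>\frac16\log m$. ∎

*Proof of Theorem 2.* Consider a tester with $S$ bits of memory. We prove two lower bounds, whose maximum has the required order.

**The term depending on $\varepsilon$.** Let $m^*=\frac1{48}\varepsilon^{-1}\log\varepsilon^{-1}$, and let $m$ be the largest power of two with $m\le\min\{n/2,m^*\}$. For suitable $\varepsilon_0$ and $n_0$, the number $m$ is large enough for Lemmas 6.2 and 6.4, and $m^*\ge\varepsilon^{-1}$. Hence
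$$\frac{\log m}{48m}\ge\frac{\log m^*}{48m^*}\ge\varepsilon,$$
so no-instances give $\varepsilon$-far words. Alice runs the tester on $\diamond^{n-2m\tau}\mathsf A^\tau$ and sends its memory to Bob, who continues on $\mathsf B^\tau$. Lemma 6.2 gives
$$S\ge m/144=\Omega(\min\{n,\varepsilon^{-1}\log\varepsilon^{-1}\}).$$

**The logarithmic term.** A bound of this order already appears in [BS21]. We include the standard argument for equality testing, so that both terms hold for the same language and for two-sided error.

Now let $m=\lfloor n/2\rfloor$. For $\sigma,\sigma'\in\{0,1\}^m$, let $w(\sigma,\sigma')$ consist of $\diamond^{n-2m}$, the opening letters $(\sigma_i,0)$, and the closing letters $(\sigma'_i,0,\mathsf{skip})$ in reverse order. Then $w(\sigma,\sigma)\in L^\star$. In any word of $L^\star$, the $\sigma$-bits of the opening letters and of the reversed closing letters spell the same string. Projecting an alignment onto these two tracks shows that
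$$\mathsf{ed}(\sigma,\sigma')\le2\,\mathsf{ed}(w(\sigma,\sigma'),L^\star).$$

For a small constant $\rho>0$ and large $m$, at most $2^{m/2}$ strings of length $m$ lie within edit distance $\rho m$ of a given one. We can therefore choose greedily at least $2^{m/2}$ strings with pairwise distances above $\rho m$. If $\varepsilon_0\le\rho/5$, then $w(\sigma,\sigma')$ is $\varepsilon$-far for any two distinct chosen strings.

Let $p_\sigma\in\mathbb R^{2^S}$ be the distribution of the memory after the opening letters. For distinct chosen strings, the tester's guarantee implies $\|p_\sigma-p_{\sigma'}\|_1\ge2/3$. The open $\ell_1$-balls of radius $1/3$ around these points are disjoint and lie in the ball of radius $4/3$ around the origin. Comparing volumes gives $2^{m/2}\le4^{2^S}$, and so $S\ge\log m-2$. ∎

## References

[AKNS01] N. Alon, M. Krivelevich, I. Newman, M. Szegedy. Regular languages are testable with a constant number of queries. *SIAM J. Comput.* 30(6), 2001.

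[Alo98] N. Alon. Piercing $d$-intervals. *Discrete Comput. Geom.* 19, 1998.

[AM09] R. Alur, P. Madhusudan. Adding nesting structure to words. *J. ACM* 56(3), 2009.

[BFM25] G. Bathie, N. Fijalkow, C. Mascle. The trichotomy of regular property testing. ICALP 2025. Full version: arXiv:2504.19152.

[BS21] G. Bathie, T. Starikovskaya. Property testing of regular languages with applications to streaming property testing of visibly pushdown languages. ICALP 2021.

[CG88] B. Chor, O. Goldreich. Unbiased bits from sources of weak randomness and probabilistic communication complexity. *SIAM J. Comput.* 17(2), 1988.

[FKSV02] J. Feigenbaum, S. Kannan, M. Strauss, M. Viswanathan. Testing and spot-checking of data streams. *Algorithmica* 34(1), 2002.

[FMRS16] N. François, F. Magniez, M. de Rougemont, O. Serre. Streaming property testing of visibly pushdown languages. ESA 2016. arXiv:1505.03334.

[HKNS26] B. Hu, T. Kociumaka, J. Nogler, B. Saha. Tree edit distance: near-linear-time approximate, sublinear, and dynamic. arXiv:2610.22250, 2026.

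[JPR26] T. Jackman, D. Palit, S. Raskhodnikova. Query complexity of testing structured parenthesis languages. arXiv:2609.37431, 2026.

[Kai97] T. Kaiser. Transversals of $d$-intervals. *Discrete Comput. Geom.* 18, 1997.

[KM13] C. Konrad, F. Magniez. Validating XML documents in the streaming model with external memory. *ACM Trans. Database Syst.* 38(4), 2013.

[Kru60] J. B. Kruskal. Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture. *Trans. Amer. Math. Soc.* 95, 1960.

[Meh80] K. Mehlhorn. Pebbling mountain ranges and its application to DCFL-recognition. ICALP 1980.

[MMN14] F. Magniez, C. Mathieu, A. Nayak. Recognizing well-parenthesized expressions in the streaming model. *SIAM J. Comput.* 43(6), 2014.

[PRS12] G. Puppis, C. Riveros, S. Staworko. Bounded repairability for regular tree languages. ICDT 2012.

[Str26] H. Strauss. Near-optimal bounds for testing residual-string equality and parenthesis languages. arXiv:2609.35746, 2026.
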